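\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bounded curvature in the network flow -- A short proof for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mantegazza, Novaga and Pluda proved that, if all its tangent flows have multiplicity one, a tree moving by curvature has bounded curvature up to the first singular time, when some isolated curves collapse. We give a short proof of this result. The tangent angle, read modulo $60$ degrees, solves the heat equation on the tree, and a barrier shows that it is continuous up to the final time. Two energy inequalities on the whole network then bound the curvature, whatever the lengths of the curves. No local regularity theorem and no classification of shrinkers are needed. The curvature bound also holds for flows that exist for all times, with no assumption on multiplicities.
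\end{abstract}

\section{Introduction}

The {\em network flow} is the gradient flow of the length for finite unions of planar curves joined at their ends. It is the one--dimensional case of multiphase mean curvature flow and a model for the growth of grains in a polycrystal. Weak solutions exist for all times~\cite{brakke,KT}. Classical solutions give a finer picture, but to continue them one has to understand their singularities.

\medskip

The classical theory deals with {\em regular} networks, whose curves meet in threes at angles of $120$ degrees. Short time existence goes back to Bronsard and Reitich~\cite{BR}, and is now known, together with uniqueness, for initial data of class $C^2$~\cite{GMP,MNPS}. If the flow stops at a finite time, then some length degenerates or the curvature is unbounded~\cite{MNT,GMP}. The finer analysis, carried out in~\cite{MNT,MMN} for one junction and in~\cite{MNP2} for two, depends in general on the following statement.

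\medskip

\noindent\textbf{Multiplicity--One Conjecture (M1).}
All the tangent flows, that is, the limits of parabolic rescalings about a point, consist of embedded networks of multiplicity one.

\medskip

Assuming it, Mantegazza, Novaga and Pluda~\cite[Theorems~1.1 and~1.2]{MNP} described the evolution of networks without loops. The purpose of this paper is to give a simpler proof of their two theorems. Throughout, $\Omega\subseteq\R^2$ is bounded, open and convex, and the end--points of the network are fixed on $\partial\Omega$.

\begin{thm}\label{bdd}
Let $\N_t$, $t\in[0,T)$, be the maximal motion by curvature of a regular tree in $\Omega$. If $T<+\infty$, assume {\rm\textbf{M1}}. Then the curvature of $\N_t$ is bounded uniformly in $t\in[0,T)$.
\end{thm}

The proof in~\cite{MNP} (see also~\cite[Section~10]{MNPS}) first classifies the tangent flows, using the theorem of Abresch and Langer~\cite{AL} and an analysis of the collapsed parts of the network. Lines and triods are handled by the local regularity theorems of White~\cite{white} and of Ilmanen, Neves and Schulze~\cite{INS}. For a cross, regularity in an annulus is used to cut out a tree of five curves with moving ends, on which integral estimates are proved. End--points are treated by reflection.

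We replace all these steps with one property of the tangent angle $\theta$, which on a tree is a single--valued solution of the heat equation. The argument has three parts.
\begin{enumerate}
\item Along suitable times, the rescaled networks are almost straight. By \textbf{M1} and the Gauss--Bonnet formula they are connected in large balls, so $\theta$ is almost constant there (Lemma~\ref{blowup}).
\item By the maximum principle $\theta$ stays almost constant, in a smaller ball, until time $T$. Hence it is uniformly close to a smooth function on the plane (Proposition~\ref{cont}).
\item Since $\kappa=\theta_s$, one integration by parts then shows that the nonlinear terms in the evolution of $\int\kappa^2$ are absorbed by the dissipation. A bound on $\int\kappa_s^2$ follows from Gronwall's lemma (Proposition~\ref{H1}).
\end{enumerate}
The shape of the tangent flow plays no role, and the energy estimates are never localized. The case $T=+\infty$, which a blow--up at the final time does not reach, comes with the same proof. The first part also counts the junctions that can collide, and this gives the second theorem.

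\begin{thm}\label{main}
In the setting of Theorem~\ref{bdd}, let $T<+\infty$ and assume {\rm\textbf{M1}}. As $t\to T$, each curve of $\N_t$, parametrized proportionally to arclength, converges in $C^2([0,1])$ to a regular curve or to a constant map; in the second case we say that it {\em collapses}. The regular limit curves form an embedded network. At least one curve collapses, no two collapsing curves have a common vertex, and
\begin{itemize}
\item a collapsing curve between two triple junctions produces a $4$--point in $\Omega$, where the unit tangents are opposite in pairs and form angles of $120$ and $60$ degrees;
\item a collapsing curve with a fixed end--point leaves two curves issuing from that point at an angle of $120$ degrees.
\end{itemize}
All the other vertices remain regular triple junctions or end--points of order one.
\end{thm}

Such {\em Type--0} singularities do occur~\cite[Section~6]{MNP}, and one can restart the flow after them by~\cite{INS,LMPS}. We do not address the validity of \textbf{M1}.

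\medskip

Several tools below are borrowed. The angle function of a tree, and its use as a weight in Huisken's monotonicity formula~\cite{huisken}, are in~\cite[Section~3]{INS}. They originate in the work of Neves~\cite{neves} on Lagrangian mean curvature flow, as does the idea that the angle becomes constant on the connected components of a blow--up. The barrier $|p|^2+2t$ is that of Ecker and Huisken~\cite{EH}. Absorbing a quartic gradient term by means of a small oscillation is a classical device for equations with quadratic growth~\cite{LSU}. Finally, the idea of bounding $\kappa$ along a path to an end--point and the cubic correction to $\int\kappa_s^2$ come from~\cite[Section~4]{MNP}. We prove everything we need, except for the basic facts quoted in Theorem~\ref{short} and the existence of tangent flows, which is implicit in the statement of \textbf{M1}.

\section{Preliminaries}

\subsection{Notation}

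For a regular curve $\gamma:[0,1]\to\R^2$ we denote by $s$ the arclength, by $\tau=\gamma_s$ the unit tangent, by $\nu$ its counterclockwise rotation by $\pi/2$, and by $\kappa$ the curvature, so that $\tau_s=\kappa\nu$.

\begin{defn}
A {\em regular tree} in $\Omega$ is a connected set without loops $\N\subseteq\overline\Omega$, made of $N$ embedded regular $C^2$ curves $\gamma^1,\dots,\gamma^N$ that meet only at their ends. Each vertex is either an {\em end--point}, which has order one and lies on $\partial\Omega$, or a {\em triple junction}, where the three unit tangents pointing away from the vertex have sum zero.
\end{defn}

Such a tree has at least two end--points. We write $L^i$ for the length of $\gamma^i$ and $L$ for the total length. Integrals with no domain are taken over the whole network. {\em Whenever a quantity is evaluated at a vertex, the curves are oriented away from that vertex.} The symbol $\sum_{\cO}$ denotes the sum over all the triple junctions and over the three curves at each of them.

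\subsection{Motion by curvature of networks}

A family of regular trees $\N_t$ {\em moves by curvature} if its end--points are fixed and its curves have parametrizations, of class $C^2$ in space and $C^1$ in time, with
\[
\gamma_t=\kappa\nu+\zeta\tau
\]
for some tangential velocity $\zeta$. We regard all the $\N_t$ as embeddings of one reference tree.

\begin{thm}[{\cite[Theorems~1.1 and~1.2]{GMP}, see also~\cite{MNT,MNPS}}]\label{short}
A regular tree has a unique motion by curvature on a maximal interval $[0,T)$. The parametrizations proportional to arclength are smooth for $t>0$. If $T<+\infty$, then $\liminf_{t\to T}L^i(t)=0$ for some $i$, or $\limsup_{t\to T}\int\kappa^2\ds=+\infty$.
\end{thm}

We always use these parametrizations. The curvature is bounded on compact subintervals of $[0,T)$, so after shifting the initial time we may assume that the flow is smooth on $[0,T)$.

Let $\dot u=u_t-\zeta u_s$ be the time derivative in the normal direction. On each curve we have the standard formulas $(\mathrm ds)_t=(\zeta_s-\kappa^2)\ds$, $\dot\tau=\kappa_s\nu$ and $(u_s)^{\textstyle\cdot}=(\dot u)_s+\kappa^2u_s$. They give
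\begin{equation}\label{evol}
\dot\kappa=\kappa_{ss}+\kappa^3,\qquad (\kappa_s)^{\textstyle\cdot}=\kappa_{sss}+4\kappa^2\kappa_s .
\end{equation}
At an end--point the velocity vanishes at all times, hence by~\eqref{evol}
\begin{equation}\label{endpt}
\kappa=\zeta=\kappa_{ss}=0 .
\end{equation}
At a triple junction with velocity $v$ we have $\kappa^i=\langle v,\nu^i\rangle$ and $\zeta^i=\langle v,\tau^i\rangle$ for $i=1,2,3$. Since $\sum\tau^i=\sum\nu^i=0$ and $\sum(\kappa^i)^2=\frac32|v|^2$, it follows that
\begin{equation}\label{junc}
\sum_{i=1}^3\kappa^i=\sum_{i=1}^3\zeta^i=0,\qquad |\zeta^i|\le 2\max_j|\kappa^j| .
\end{equation}
For a function $u$ which is smooth on each curve,
\begin{equation}\label{transport}
\frac{d}{dt}\int u\ds=\int(\dot u-\kappa^2u)\ds-\sum_{\cO}\zeta u ,
\end{equation}
and the last sum vanishes if $u$ is continuous at the junctions. Taking $u=1$ we get
\begin{equation}\label{length}
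L(t)\le L(0),\qquad \int_0^T\!\!\int\kappa^2\ds\dt\le L(0).
\end{equation}

\subsection{The angle function and the maximum principle}

On each curve choose a smooth determination of the angle between $\tau$ and a fixed direction. At a junction the three angles differ by multiples of $\pi/3$, which by continuity do not depend on time. As there are no loops, we can add a multiple of $\pi/3$ on each curve and obtain a function $\theta$ which is continuous on the whole tree. It satisfies
\[
\theta_s=\kappa,\qquad \dot\theta=\kappa_s=\theta_{ss}.
\]
Differentiating in time the equality of its three values at a junction, we find that there
\begin{equation}\label{omega}
\omega:=\theta_t=\kappa^i_s+\zeta^i\kappa^i\quad\text{does not depend on $i$.}
\end{equation}

\begin{defn}
A function $u$, continuous on the tree and smooth on each curve, is {\em caloric} if $\dot u=u_{ss}$ on each curve and $\sum_{i=1}^3u_s^i=0$ at each junction.
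\end{defn}

By~\eqref{junc}, $\theta$ is caloric. If $p$ denotes the position and $p_0\in\R^2$, then $|p-p_0|^2+2t$ is caloric as well, because $\dot p=p_{ss}$ and $\sum\tau^i=0$.

\begin{lem}\label{maxp}
Let $u$ be caloric, with $u\le0$ at time $t_0$. Suppose that at each end--point and each later time $u\le 0$ or $u_s=0$. Then $u\le0$ for all $t\in[t_0,T)$.
\end{lem}

\begin{proof}
Otherwise, for some $\eps>0$ the function $u-\eps(1+t-t_0)$ reaches zero for the first time at some point and some $t>t_0$. There $u$ has a positive spatial maximum and $u_t\ge\eps$. We claim that $u_s=0$ at that point. This is clear inside a curve, and it is the hypothesis at an end--point. At a junction it holds because the three derivatives are nonpositive and have sum zero. By Taylor's formula $u_{ss}\le0$, so $u_t=u_{ss}+\zeta u_s\le0$, a contradiction.
\end{proof}

Since $\theta_s=0$ at the end--points, $\max\theta$ does not increase and $\min\theta$ does not decrease. In particular
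\begin{equation}\label{Lambda}
|\theta|\le\Lambda:=\max_{\N_0}|\theta|\qquad\text{for all }t\in[0,T).
\end{equation}

\subsection{Monotonicity formula and the Multiplicity--One Conjecture}

Let $T<+\infty$ and $p_0\in\overline\Omega$. For every sequence $r_j\to0$, a subsequence of the rescaled flows $r_j^{-1}(\N_{T+r_j^2\sigma}-p_0)$ converges to a possibly empty tangent flow, and the length measures converge weakly at every $\sigma<0$ (see~\cite[Section~8]{MNPS}). Given times $t_j\to T$, we set
\begin{equation}\label{resc}
r_j=\sqrt{T-t_j},\qquad \cS_j=r_j^{-1}(\N_{t_j}-p_0),
\end{equation}
which is the slice $\sigma=-1$. The only consequence of \textbf{M1} that we use is the following:
\begin{equation}\label{M1}
\text{the length measures of a subsequence of $\cS_j$ converge weakly to a measure $\mu\le\mathcal H^1$.}
\end{equation}

\begin{lem}\label{mono}
There are times $t_j\to T$ such that, for every $R>0$, the length of $\cS_j\cap B_R$ is bounded in $j$ and
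\begin{equation}\label{flat}
\lim_{j\to\infty}\int_{\cS_j\cap B_R}\bigl(\kappa^2+\langle y,\nu\rangle^2\bigr)\ds=0 .
\end{equation}
Here $B_R=B_R(0)$, while $y$ and $\kappa$ are the position and the curvature of $\cS_j$.
\end{lem}

\begin{proof}
Set
\[
\rho=\frac{e^{-|p-p_0|^2/4(T-t)}}{\sqrt{4\pi(T-t)}},\qquad b=\frac{\langle p-p_0,\nu\rangle}{2(T-t)},\qquad f=1+\theta^2 .
\]
Direct differentiation gives Huisken's identity $\dot\rho+\rho_{ss}-\kappa^2\rho=-(\kappa+b)^2\rho$, and also $\dot f-f_{ss}=-2\kappa^2$. By~\eqref{transport},
\[
\frac{d}{dt}\int f\rho\ds=-\int\bigl(2\kappa^2+f(\kappa+b)^2\bigr)\rho\ds+\int(\rho f_s-f\rho_s)_s\ds .
\]
The last integral is a sum of vertex terms. At a junction they cancel, since $\sum\kappa^i=0$ and $\sum\tau^i=0$. At an end--point $P$ we have $f_s=0$ and $|f\rho_s|\le(1+\Lambda^2)|\nabla\rho(P,t)|$. This is bounded in time: it vanishes if $P=p_0$, and it tends to zero as $t\to T$ otherwise. As $\kappa^2+(\kappa+b)^2\ge b^2/2$, integration in time yields
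\[
\sup_{t<T}\int\rho\ds<+\infty,\qquad \int_0^T\!\!\int(\kappa^2+b^2)\rho\ds\dt<+\infty .
\]
Since $1/(T-t)$ is not integrable, $(T-t)\int(\kappa^2+b^2)\rho\ds\to0$ along some sequence $t_j\to T$. After rescaling, these statements say that $\int_{\cS_j}e^{-|y|^2/4}\ds$ is bounded and that $\int_{\cS_j}(\kappa^2+\langle y,\nu\rangle^2)e^{-|y|^2/4}\ds\to0$.
\end{proof}

\section{Analysis of the rescaled networks}

The next lemma is the only place where \textbf{M1} enters.

\begin{lem}\label{blowup}
Let $T<+\infty$, assume {\rm\textbf{M1}} and let $p_0\in\overline\Omega$. There are times $t_j\to T$ such that, for every sufficiently large $R$, the (possibly empty) sets
\[
\Gamma_j=\N_{t_j}\cap\overline B_{Rr_j}(p_0),\qquad r_j=\sqrt{T-t_j},
\]
have the following properties:
\begin{itemize}
\item[(a)] for large $j$, $\Gamma_j$ is connected and contains at most two triple junctions;
\item[(b)] as $j\to\infty$, the length of $\Gamma_j$ and the oscillation of $\theta$ on $\Gamma_j$ tend to zero.
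\end{itemize}
\end{lem}

\begin{proof}
Take the times of Lemma~\ref{mono}. Pass to a subsequence along which~\eqref{M1} holds and each vertex of $\cS_j$ either converges or goes to infinity. If $R$ is large enough, the annulus $\{R-1\le|y|\le R+1\}$ contains no vertex of $\cS_j$ for large $j$. We work in the rescaled picture and write $G_j=\cS_j\cap\overline B_R$, which we may assume to be nonempty. By Lemma~\ref{mono}, the length of $G_j$ is bounded and $\int_{G_j}|\kappa|\ds\to0$. Hence (b) follows from (a).

\smallskip
{\em The points on the circle.} Let $y_j\in\cS_j\cap\partial B_R$, and consider the arc of $\cS_j$ of length $2$ centered at $y_j$. By~\eqref{flat}, a subsequence of these arcs converges in $C^1$ to a segment on which $\langle y,\nu\rangle=0$, that is, to a radial segment. Therefore $\cS_j$ crosses $\partial B_R$ at angles $\pi/2+o(1)$, and for large $j$ each such arc meets $\partial B_R$ only at its center. Consequently, the arcs of length $1$ centered at two distinct crossing points are disjoint. If two distinct crossing points had the same limit along a subsequence, these arcs would converge to the same segment and $\mu$ would have multiplicity at least two there, against~\eqref{M1}. So there is $c>0$ such that, for large $j$, the crossing points divide $\partial B_R$ into arcs of angle at least $c$.

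\smallskip
{\em The faces.} A rescaled end--point goes to infinity unless it is the origin, and there are at least two end--points. Thus the connected set $\cS_j$ leaves $\overline B_R$, and every component of $G_j$ reaches $\partial B_R$. It follows that $G_j\cup\partial B_R$ is connected and that every component $U$ of $B_R\setminus G_j$ is a topological disc. Going around $U$ we meet:
\begin{itemize}
\item $a$ arcs of the circle, of total angle $\varphi$, where $a\ge1$ because $G_j$ has no loops; each arc ends in two corners with exterior angle $\pi/2+o(1)$;
\item $m$ corners at triple junctions, each with exterior angle $\pi/3$;
\item $e\in\{0,1\}$ end--points, with exterior angle $-\pi$;
\item arcs of $G_j$, each run at most twice, whose total curvature is $o(1)$.
\end{itemize}
The Gauss--Bonnet formula reads
\begin{equation}\label{GB}
(\varphi-e\pi)+a\pi+m\frac\pi3=2\pi+o(1).
\end{equation}
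If $e=0$, then $\varphi\ge ac$. If $e=1$, then $p_0$ is an end--point, and by the convexity of $\Omega$ the network $\cS_j$ misses an open half--disc of $B_R$. This half--disc lies in $U$, the only face adjacent to the origin. So one of the arcs of $U$ has angle at least $\pi$, and $\varphi-\pi\ge(a-1)c$. In both cases~\eqref{GB} forces, for large $j$,
\[
a=1\qquad\text{and}\qquad m\le 2+e .
\]

\smallskip
{\em Conclusion.} Since $a=1$, any two consecutive crossing points are joined in $G_j$ by the rest of the boundary of a face. Hence $G_j$ is connected. If it contained three junctions, it would contain a path of two curves through three junctions. The face lying between these two curves has a corner at each of the three, so $m\ge3$ and $e=1$. But then this face runs along both sides of the curve ending at the origin, and it has two corners at the other end of that curve. This gives $m\ge4$, a contradiction.
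\end{proof}

\subsection{Continuity of the angle}

\begin{prop}\label{cont}
Under the hypotheses of Theorem~\ref{bdd}, for every $\delta>0$ there are a time $t_\delta<T$ and a smooth function $h:\R^2\to\R$ with bounded gradient such that
\[
|\theta-h|\le\delta\quad\text{on $\N_t$, for all }t\in[t_\delta,T).
\]
\end{prop}

\begin{proof}
Let first $T=+\infty$. The oscillation of $\theta$ on $\N_t$ is at most $\int|\kappa|\ds\le(L(0)\int\kappa^2\ds)^{1/2}$, which by~\eqref{length} is less than $\delta$ at some time $t_\delta$. By Lemma~\ref{maxp} we can take $h$ constant.

Let now $T<+\infty$ and $p_0\in\overline\Omega$. Choose $R$ as in Lemma~\ref{blowup}, so large that $6\Lambda/R^2\le\delta/2$. Then fix $j$ so large that $\overline B_{Rr_j}(p_0)$ contains no end--point, except possibly $p_0$, and that $|\theta-\theta_0|\le\delta/2$ on $\Gamma_j$ for some constant $\theta_0\in[-\Lambda,\Lambda]$. The two functions
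\[
u^\pm=\pm(\theta-\theta_0)-\frac\delta2-\frac{2\Lambda}{R^2r_j^2}\Bigl(|p-p_0|^2+2(t-t_j)\Bigr)
\]
are caloric. By~\eqref{Lambda} they are nonpositive outside $\overline B_{Rr_j}(p_0)$ for all $t\ge t_j$, in particular at the end--points different from $p_0$. They are also nonpositive on $\Gamma_j$ at time $t_j$. If $p_0$ is an end--point, then $u^\pm_s=0$ there. Lemma~\ref{maxp} gives $u^\pm\le0$ for $t\ge t_j$. Since $t-t_j<r_j^2$, we obtain
\[
|\theta-\theta_0|\le\frac\delta2+\frac{6\Lambda}{R^2}\le\delta\qquad\text{on $\N_t\cap B_{r_j}(p_0)$, for all }t\in[t_j,T).
\]
Cover $\overline\Omega$ with finitely many such balls, with constants $\theta_\alpha$, and let $t_\delta$ be the largest of the corresponding times. If $\{\chi_\alpha\}$ is a smooth partition of unity on $\overline\Omega$ with supports in these balls, then $h=\sum_\alpha\theta_\alpha\chi_\alpha$ has the required property.
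\end{proof}

\section{Estimates on the curvature}

We set
\[
K=\max_{\N_t}|\kappa|,\qquad E=\int\kappa^2\ds,\qquad Q=\int\kappa^4\ds,\qquad D=\int\kappa_s^2\ds,\qquad J=\sum_{\cO}\zeta\kappa^2 .
\]
In this section $C$ denotes constants that depend only on $N$ and $L(0)$, and not on the lengths of the single curves. By~\eqref{junc} we have $|J|\le CK^3$.

\begin{lem}\label{sup}
At every time,
\begin{equation}\label{K}
K^2\le CD,\qquad K^4\le CED,\qquad K^6\le CQD,
\end{equation}
and
\begin{equation}\label{Ks}
\max_{\N_t}|\kappa_s|\le C\Bigl(\int\kappa_{ss}^2\ds\Bigr)^{1/2}+CK^2 .
\end{equation}
\end{lem}

\begin{proof}
Start at a point where $|\kappa|=K$ and walk along the tree. At each junction, continue along whichever of the two other curves has the larger value of $|\kappa|$ there. By~\eqref{junc}, this value is at least half of the incoming one. Since there are no loops, the walk stops at an end--point, where $\kappa=0$. Integrating the derivative of $|\kappa|^q$ along the walk we get
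\[
K^q\le 2^{qN}q\int|\kappa|^{q-1}|\kappa_s|\ds\qquad\text{for }q=1,2,3,
\]
and~\eqref{K} follows from the Cauchy--Schwarz inequality.

The function $\kappa_s$ does not depend on the orientation of the curves, and $\int\kappa_s\ds=-\sum_{\cO}\kappa=0$. So $\max|\kappa_s|$ is at most the oscillation of $\kappa_s$ on the tree. By~\eqref{omega} and~\eqref{junc}, the jumps of $\kappa_s$ at the junctions are at most $4K^2$. Its oscillation is thus at most $\int|\kappa_{ss}|\ds+CK^2$, which gives~\eqref{Ks}.
\end{proof}

\begin{lem}\label{energy}
Along the flow,
\begin{align}
E'&=-2D+Q+J,\label{E}\\
\bigl(D-\tfrac23J\bigr)'&\le C\bigl(K^2D+K^5+K^6\bigr).\label{D}
\end{align}
\end{lem}

\begin{proof}
We use~\eqref{evol} and~\eqref{transport} and integrate by parts. By~\eqref{endpt} the end--points give no contribution, so
\begin{align*}
E'&=-2D+Q-\sum_{\cO}\bigl(2\kappa\kappa_s+\zeta\kappa^2\bigr),\\
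D'&=-2\int\kappa_{ss}^2\ds+7\int\kappa^2\kappa_s^2\ds-\sum_{\cO}\bigl(2\kappa_s\kappa_{ss}+\zeta\kappa_s^2\bigr).
\end{align*}
Substituting $\kappa_s=\omega-\zeta\kappa$ in the first sum and using~\eqref{junc}, we get~\eqref{E}.

At a junction, the vectors $(\zeta^i,\kappa^i)$ are the components of the velocity in three frames that differ by constant rotations. Hence $\zeta^i\kappa^i_t-\kappa^i\zeta^i_t$ does not depend on $i$. Together with $\sum\kappa^i=\sum\kappa^i_t=0$ and~\eqref{omega}, this gives
\[
J'=3\sum_{\cO}\zeta\kappa\kappa_t-\sum_{\cO}\kappa(\zeta\kappa_t-\kappa\zeta_t)=3\sum_{\cO}\zeta\kappa\kappa_t=-3\sum_{\cO}\kappa_s\kappa_t .
\]
Substituting $\kappa_{ss}=\kappa_t-\zeta\kappa_s-\kappa^3$ in the junction terms of $D'$, we obtain
\[
\bigl(D-\tfrac23J\bigr)'=-2\int\kappa_{ss}^2\ds+7\int\kappa^2\kappa_s^2\ds+\sum_{\cO}\bigl(\zeta\kappa_s^2+2\kappa^3\kappa_s\bigr).
\]
Since $\sum\zeta^i=0$, we have $\sum_{\cO}\zeta\kappa_s^2=\sum_{\cO}\zeta(\kappa_s^2-\omega^2)=-\sum_{\cO}\zeta^2\kappa(2\kappa_s+\zeta\kappa)$. The junction terms are therefore at most $CK^3\max|\kappa_s|+CK^5$. By~\eqref{Ks} and Young's inequality this is at most $2\int\kappa_{ss}^2\ds+C(K^5+K^6)$, and~\eqref{D} follows.
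\end{proof}

\section{Behavior at the maximal time}

\subsection{The bound on the curvature}

\begin{prop}\label{H1}
Under the hypotheses of Theorem~\ref{bdd}, $E$ and $D$ are bounded on $[0,T)$.
\end{prop}

\begin{proof}
Let $\delta>0$, to be chosen, and let $h$ and $t_\delta$ be as in Proposition~\ref{cont}. For $t\ge t_\delta$ we write $\kappa=(\theta-h)_s+h_s$ and integrate by parts:
\[
Q=-3\int(\theta-h)\kappa^2\kappa_s\ds-\sum_{\cO}(\theta-h)\kappa^3+\int\kappa^3h_s\ds
\le C\delta\sqrt{QD}+\|\nabla h\|_\infty\sqrt{QE}.
\]
Here we used $K^3\le C\sqrt{QD}$ from~\eqref{K}, and $C$ depends only on $N$ and $L(0)$. Hence
\[
Q\le C\delta^2D+2\|\nabla h\|_\infty^2E .
\]
Moreover $|J|\le C\sqrt{QD}\le D/2+CQ$. If $\delta$ is small enough in terms of $N$ and $L(0)$, then~\eqref{E} gives
\[
E'\le-\tfrac32D+CQ\le-D+C\|\nabla h\|_\infty^2E\qquad\text{on }[t_\delta,T).
\]
By~\eqref{length}, $E$ is integrable on $[0,T)$. We conclude that
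\begin{equation}\label{first}
\sup_{[0,T)}E<+\infty,\qquad\int_0^TD\dt<+\infty .
\end{equation}

From now on the constants may depend on the flow, but not on time. By~\eqref{K} and~\eqref{first}, both $K^2$ and $K^4$ are at most $CD$. Thus $K^2D$, $K^6=K^4K^2$ and $K^5\le(K^2)^2+K^6$ are all at most $CD^2$. Also $|J|\le CD^{3/4}$, so there is a constant $A$ such that
\[
Y:=D-\tfrac23J+A\ge\tfrac12D .
\]
Inequality~\eqref{D} becomes $Y'\le CD^2\le2CDY$. By Gronwall's lemma and~\eqref{first}, $Y$ is bounded, and hence so is $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bdd}]
By~\eqref{K} we have $K^2\le CD$, and $D$ is bounded by Proposition~\ref{H1}.
\end{proof}

\subsection{The limit network}

\begin{proof}[Proof of Theorem~\ref{main}]
{\em Convergence.} As $|\gamma^i_x|=L^i$, on the $i$--th curve we have $\zeta_s=\kappa^2+(L^i)'/L^i$. At the vertices $\zeta$ is bounded, by~\eqref{endpt}, \eqref{junc} and Theorem~\ref{bdd}. Integrating $\zeta_s$ over the whole curve we see that $(L^i)'$ is bounded, and integrating over a part of it we see that $\zeta$ is bounded everywhere. So $L^i(t)$ has a limit $L^i(T)$, and $\gamma^i(\cdot,t)$ has a uniform limit $\gamma^i_T$ with
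\begin{equation}\label{lip}
|\gamma^i(x,t)-\gamma^i_T(x)|\le C(T-t).
\end{equation}
By Proposition~\ref{H1} and Theorem~\ref{bdd}, $\gamma^i_{xxx}=(L^i)^3(\kappa_s\nu-\kappa^2\tau)$ is bounded in $L^2(0,1)$. The curves are then precompact in $C^2([0,1])$, so they converge in this space. The limit has constant speed $L^i(T)$, hence it is regular or constant. By Theorem~\ref{short}, at least one curve collapses.

\smallskip
{\em The points that merge.} Let $p_0$ be a point of the limit, and let $Z$ be the set of points of the reference tree whose images converge to $p_0$. By~\eqref{lip}, for large $j$ the image of $Z$ at time $t_j$ lies in the set $\Gamma_j$ of Lemma~\ref{blowup}. Hence $Z$ contains at most two junctions. Moreover, the length at time $t_j$ of the unique simple path joining two points of $Z$ tends to zero, so this path lies in collapsing curves. Finally, $Z$ contains at most one end--point, since the end--points are distinct and fixed. Thus $Z$ is either a single point or one of the following:
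\begin{itemize}
\item[(i)] a collapsing curve between two junctions;
\item[(ii)] a collapsing curve between an end--point and a junction;
\item[(iii)] two collapsing curves, from an end--point to a junction $\cO^1$ and from $\cO^1$ to a junction $\cO^2$.
\end{itemize}
In particular the regular limit curves form an embedded network. By the $C^1$ convergence, a junction that does not belong to a collapsing curve stays regular, and in case (ii) the two remaining curves meet at $120$ degrees.

Suppose that the curve from a junction $\cO^1$ to a junction $\cO^2$ collapses. Since $\kappa$ is bounded, its unit tangent is equal to a vector $w(t)$ up to $o(1)$. The two other curves leave $\cO^2$ in the directions obtained by rotating $w(t)$ by $\pm60$ degrees, and the two other curves at $\cO^1$ leave in the opposite directions, again up to $o(1)$. In case (i) this gives the $4$--point of the statement. It lies in $\Omega$, because its four directions are not contained in a half--plane.

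\smallskip
{\em Case (iii) does not occur.} Let $H\supseteq\overline\Omega$ be a closed half--plane with $p_0\in\partial H$. By the previous paragraph, the surviving curve at $\cO^1$ and one of the surviving curves at $\cO^2$ leave $p_0$ in opposite directions at time $T$. Both lie in $H$, so both are tangent to $\partial H$. Let $\gamma$ be one of them, with length $\ell(t)$ and with its junction at $x=0$. The distance $u(x,t)\ge0$ of $\gamma(x,t)$ from $\partial H$ satisfies
\[
u_t=\ell^{-2}u_{xx}+\zeta\ell^{-1}u_x\quad\text{for }t<T,\qquad u(0,T)=u_x(0,T)=0 .
\]
Here $\zeta$ is bounded and $\ell$ lies between two positive constants. Also $u(0,0)>0$, because the three tangents at a junction cannot all point into a closed half--plane. This contradicts Hopf's boundary point lemma.

Explicitly, take $x_1>0$ with $u(\cdot,0)>0$ on $[0,x_1]$ and consider
\[
\psi(x,t)=\eps e^{-\beta t}\bigl(e^{\alpha x(x_1-x)}-1\bigr).
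\]
For $\alpha$ large, $\psi$ is a subsolution where $|x_1-2x|\ge x_1/2$, for any $\beta\ge0$. For $\beta$ large it is also a subsolution on the rest of $[0,x_1]$. It vanishes at $x=0$ and $x=x_1$, and $\psi(\cdot,0)\le u(\cdot,0)$ for $\eps$ small. By comparison $u\ge\psi$ for $t<T$, and by continuity also for $t=T$. Hence $u_x(0,T)\ge\psi_x(0,T)>0$, a contradiction.

Only (i) and (ii) remain, so no two collapsing curves share a vertex and the proof is complete.
\end{proof}

\end{document}
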